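\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Xns}{X_{\mathrm{ns}}^{+}}
\newcommand{\Nns}{N_{\mathrm{ns}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Level 121 by Hilbert reciprocity]{The non-split Cartan modular curve of level 121 by Hilbert reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
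We give a short proof of Jaswal's theorem that the only rational points of $\Xns(121)$ are seven CM points. The proof takes place on the elliptic curve $\Xns(11)$, and its calculations can be checked by hand. Division by $-2$ and $3$, and one table modulo $23$, reduce the problem to two residue classes in the Mordell--Weil group. From a second solution in either class we construct two elements of a number field whose $11$th-power Hilbert symbol is non-trivial at exactly one place, which is impossible. The argument also determines the integral points of $\Xns(11)$ without linear forms in logarithms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Mazur's Program~B \cite{Mazur} asks for the images of Galois on the torsion of elliptic curves. For $\ell$-adic images over $\Q$, Rouse, Sutherland and Zureick-Brown \cite{RSZB} reduced it to finding the rational points of an explicit list of modular curves. At $\ell = 11$ the list has one member, $\Xns(121)$. Here $\Xns(N)$ is the modular curve of the normalizer $\Nns(N)$ of a non-split Cartan subgroup of $\GL_2(\Z/N)$. Jaswal \cite[Theorem~1.1]{Jaswal} recently settled this case, and our purpose is to give a simpler proof of that result.

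\begin{theorem}\label{thm:main}
The set $\Xns(121)(\Q)$ consists of seven points, one CM point for each of the discriminants $-3, -4, -12, -16, -27, -67, -163$. Hence an elliptic curve over $\Q$ without complex multiplication, with mod $11$ image contained in $\Nns(11)$, has as its $11$-adic image the whole inverse image of $\Nns(11)$ in $\GL_2(\Z_{11})$.
\end{theorem}

The curve $X := \Xns(121)$ covers $\Xns(11)$, which is the elliptic curve
\[
E\colon\ y^2 + 11y = x^3 + 11x^2 + 33x, \qquad E(\Q) = \Z P_0, \quad P_0 = (0,0).
\]
Its cusps are the five zeros of $xy - 11$. For $P \ne O$ in $E(\Q)$, let $d(P)$ be the numerator of $(xy - 11)(P)$. Call $P \in E(\Q)$ \emph{admissible} if $P = O$, or if $d(P)$ is a power of $11$ times an $11$th power. It is known that $X(\Q)$ maps to the admissible points (Lemma~\ref{lem:tate}), and we find all of these.

\begin{theorem}\label{thm:admissible}
The point $mP_0$ is admissible if and only if $-2 \le m \le 4$.
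\end{theorem}

Rational points with integral $j$-invariant are admissible. So Theorem~\ref{thm:admissible} contains the theorem of Schoof and Tzanakis \cite{ST} that $\Xns(11)$ has seven integral points, which they proved with linear forms in elliptic logarithms. We use their description of the curve, but not that theorem.

\subsection*{The obstacle}
Admissibility makes the values of modular units $11$th powers up to units, and this imposes congruences on $m$. Descents of this kind were used at level $49$ by Furio and Lombardo \cite{FL} and by Arango-Pi\~neros and Zureick-Brown \cite{APZB}, and on $E$ in \cite[\S 6]{Jaswal}. But finitely many congruences cannot separate $m$ from a true solution $k$. In \cite{Jaswal}, the only earlier proof we know, the two are separated by quadratic Chabauty on $X$, which has genus $511$. That requires the rank of the Jacobian, $p$-adic heights, the geometry of $X$ at $11$, an intersection formula for CM divisors, and large machine computations with modular forms. We need none of these.

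\subsection*{The idea}
We let the modulus of the congruence depend on $m$. This is how Alfred \cite{Alfred} and Cohn \cite{Cohn} found the square Lucas and Fibonacci numbers: they chose the modulus from the factorization of $m - k$, and evaluated a Jacobi symbol without knowing the primes in that modulus.

The curve $E$ has an endomorphism $\rho = \sqrt{-11}$, which kills the cusps. Let $P = mP_0$ be admissible, with $m - k = 22 \cdot 3^n c$, where $k = \pm 1$, $n \ge 1$ and $3 \nmid c$. For a point $T$ of order $3$ put
\[
R := 2 \cdot 3^n \rho P_0, \qquad B := kP_0 + c\rho T.
\]
At a prime where $T + R$ reduces to a cusp, we have $B \equiv P$. At a prime where $B$ reduces to a cusp, we have $T + R \equiv T$. For modular units $u_1, u_2$, this makes the $11$th-power Hilbert symbol of
\[
\alpha := u_2(B)/u_2(P) \qquad \text{and} \qquad \beta := u_1(T + R)/u_1(T)
\]
trivial at every place not above $11$. We choose $T$, $u_1$, $u_2$ so that one place lies above $11$, with ramification index $20$, and so that $\alpha - 1$ and $\beta - 1$ have valuations $3$ and $19$ there, for all $n$ and $c$. Since $3 + 19 = 20 \cdot 11/10$, the remaining symbol is not trivial. This contradicts the product formula.

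\subsection*{The proof of Theorem~\ref{thm:main}}
Let $mP_0$ be admissible, with $m \ne 0$.
\begin{enumerate}
\item Removing a factor $-2$ or $3$ from $m$ preserves admissibility (Lemma~\ref{lem:divide}).
\item If $m$ is prime to $6$, then $m \equiv \pm 1 \bmod 66$ (Proposition~\ref{prop:classes}). This uses the units $u_1, u_2$ of Section~\ref{sec:units} at the primes $11$ and $23$.
\item If $m \equiv \pm 1 \bmod 66$, then $m = \pm 1$, by the argument above (Proposition~\ref{prop:reciprocity}).
\item So $m = \pm 2^a 3^b$, and five values of $d$ give Theorem~\ref{thm:admissible}. Exactly one rational point of $X$ lies over each admissible point (Section~\ref{sec:seven}).
\end{enumerate}
Besides textbook results we quote three facts about $E$, listed in Section~\ref{sec:curve}, and one about the Galois action on CM curves. The second sentence of Theorem~\ref{thm:main} follows from the first by a theorem of Bisatt, Furio and Lombardo, as it does in \cite{Jaswal}.

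\section{The curve of level 11}\label{sec:curve}

The model of $\Xns(11)$ is due to Ligozat \cite{Ligozat} and its $j$-map to Halberstadt \cite{Halberstadt}. We take the following statements from \cite{ST}.
\begin{enumerate}
\item[(E1)] The curve $E$, of discriminant $-11^3$, has $E(\Q) = \Z P_0$ \cite[\S 1]{ST}.
\item[(E2)] There is an isomorphism $\Xns(11) \cong E$ over $\Q$ under which the cusps are the five zeros of $xy - 11$, and $j = h/(xy - 11)^{11}$ with $h \in \Z[x,y]$. If a prime $q \ne 11$ divides $d(P)$, then $h(P)$ is a $q$-adic unit \cite[\S 4 and the proof of Theorem~4.1]{ST}.
\item[(E3)] The curve $E$ has complex multiplication by $\Z[(1 + \sqrt{-11})/2]$, and the cusps lie in the kernel of $\rho := \sqrt{-11}$, a group of order $11$ \cite[proof of Lemma~3.1]{ST}.
\end{enumerate}
The endomorphism $\rho$ is defined over $\Q(\sqrt{-11}) \subset \Q(\zeta_{11})$. All multiples of $P_0$ below come from $2P_0 = (-2,-5)$ and the rules
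\begin{equation}\label{eq:add}
-(x,y) = (x, -y - 11), \qquad (x,y) + P_0 = \Bigl(x', -\frac{y}{x}\,x' - 11\Bigr), \quad x' = \frac{y^2}{x^2} - x - 11.
\end{equation}

\subsection*{The cusps}
The $x$-coordinates of the cusps are the roots of $x^5 + 11x^4 + 33x^3 - 121x - 121$. By the Newton polygon they have $11$-adic valuation $2/5$, so the cusps form one Galois orbit. Hence Galois acts on $\ker\rho$ through the subgroup $S := \{1,3,4,5,9\}$ of order $5$ of $\F_{11}^\times$, and the cusps are
\[
Q_s = (x_s, y_s) := sQ_1 \qquad (s \in S)
\]
for any one cusp $Q_1$. Their field $K$ is cyclic of degree $5$ and unramified outside $11$, so $K = \Q(\zeta_{11})^+$. Let $\sigma_s \in \Gal(K/\Q)$ send $Q_1$ to $Q_s$.

Let $F \supset K$ be a number field and $\q \nmid 11$ a prime of $F$. For $Z \in E(F)$ not a cusp, let $i_\q(Z, Q_s)$ be the largest $n \ge 0$ with $Z \equiv Q_s \bmod \q^n$. We say that $Z$ \emph{meets a cusp} at $\q$ if one of these five numbers is positive. At most one is, because reduction is injective on $\ker\rho$. The function $xy - 11$ has divisor $\sum_s (Q_s) - 5(O)$, also modulo $\q$, so $\ord_\q d(P) = \sum_s i_\q(P, Q_s)$ for $P \ne O$ in $E(\Q)$. Thus $P \in E(\Q)$ is admissible if and only if
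\begin{equation}\label{eq:admissible}
11 \mid i_\q(P, Q_s) \qquad \text{for all $s \in S$ and all primes $\q \nmid 11$ of $K$.}
\end{equation}
The same divisibility then holds at the primes $\q \nmid 11$ of any $F \supset K$.

\subsection*{Admissible points}
The first lemma is a case of a result of Furio \cite[Proposition~2.9]{FL}, in the form used in \cite[\S 6]{Jaswal}. The second adapts a standard step in the study of powers in elliptic divisibility sequences; see for instance \cite{Reynolds}.

\begin{lemma}\label{lem:tate}
The image $P \in E(\Q)$ of a point $z \in X(\Q)$ is admissible.
\end{lemma}

\begin{proof}
Let $P \ne O$ and let $q \ne 11$ be a prime dividing $d(P)$. By (E2), $r := -\ord_q j(P) = 11 \ord_q d(P) > 0$. In particular $j(P) \ne 0, 1728$, so $z$ comes from a curve $A/\Q$ with mod $121$ image in $\Nns(121)$. After a quadratic twist, $A$ is a Tate curve over $\Q_q$. Then an element of inertia acts on $A[121]$, in a suitable basis, by $\gamma = \left(\begin{smallmatrix} 1 & r \\ 0 & 1 \end{smallmatrix}\right)$. Having odd order, $\gamma$ lies in the Cartan subgroup, and this subgroup acts freely on the points of order $121$. As $\gamma$ fixes such a point, $\gamma = 1$. So $121 \mid r$ and $11 \mid \ord_q d(P)$.
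\end{proof}

\begin{lemma}\label{lem:divide}
Let $P \in E(\Q)$ and $c \in \{-2, 3\}$. If $cP$ is admissible, then so is $P$.
\end{lemma}

\begin{proof}
Suppose that $i_\q(P, Q_s) > 0$ for a prime $\q$ of $K$ over $q \ne 11$. Then $P$ has order $11$ in $E(\F_q)$, so $q \ge 5$ by Hasse's bound. Multiplication by $c$ is therefore an automorphism of the formal group at $\q$, which gives $i_\q(P, Q_s) = i_\q(cP, cQ_s)$. Since $c \bmod 11$ lies in $S$, the point $cQ_s$ is a cusp, and \eqref{eq:admissible} applies.
\end{proof}

\section{Two modular units}\label{sec:units}

As in \cite[\S 6]{Jaswal}, we build units from the tangents at the cusps. The tangent at $Q_s$ passes through $-2Q_s = Q_{9s}$. It is thus a chord of the hyperbola $xy = 11$, and so it is the zero set of
\[
g_s := 1 - a_s x - b_s y, \qquad a_s := \frac{1}{x_s + x_{9s}}, \quad b_s := \frac{1}{y_s + y_{9s}}.
\]
We have $\operatorname{div} g_s = 2(Q_s) + (Q_{9s}) - 3(O)$ and $g_s = \sigma_s g_1$. Put
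\[
u_1 := g_1\, g_3^{3}\, g_4^{4}\, g_5^{-6}\, g_9^{-2}, \qquad u_2 := g_1\, g_3^{-2}\, g_4^{-6}\, g_5^{3}\, g_9^{4}.
\]
What matters is that $u_e = \prod_s g_s^{n_{e,s}}$ with $\sum_s n_{e,s} = 0$ and $n_{e,s} \equiv s^e \bmod 11$, for $e = 1, 2$. The divisor of $u_e$ is supported on the cusps, and $u_e(P_0) = 1$.

\begin{lemma}\label{lem:away}
Let $F \supset K$ be a number field and $\q \nmid 11$ a prime of $F$.
\begin{enumerate}
\item[(a)] If $Z \in E(F)$ meets no cusp at $\q$, then $u_e(Z)$ is a $\q$-unit, and its residue depends only on the reduction of $Z$.
\item[(b)] If $P$ is admissible, then $11 \mid \ord_\q u_e(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the smooth model of $E$ at $\q$, the divisor of $u_e$ is a combination of the cuspidal sections and the special fiber. The fiber does not occur, because $u_e(P_0) = 1$ and $P_0$ meets no cusp, as $d(P_0) = -11$. This gives (a). It also shows that $\ord_\q u_e(P)$ is an integer combination of the $i_\q(P, Q_s)$, which gives (b).
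\end{proof}

\subsection*{The model at 11}
Fix an embedding $\bar\Q \subset \bar\Q_{11}$, and let $w$ be the valuation with $w(11) = 20$. Choose $\varpi$ with $\varpi^4 = 11$, so that $w(\varpi) = 5$. In the coordinates $\xi := x/\varpi^2$ and $\eta := y/\varpi^3$ the curve is
\begin{equation}\label{eq:good}
\eta^2 + \varpi\eta = \xi^3 + \varpi^2\xi^2 + 3\xi.
\end{equation}
This model has good reduction $\eta^2 = \xi^3 + 3\xi$, and \emph{reduction at $w$} always refers to it. Let $t := -\xi/\eta = -\varpi x/y$ be the parameter of its formal group. The point $P_0$ reduces to $(0,0)$, of order $2$, and $t(2P_0) = -2\varpi/5$. If $Z$ does not reduce to $O$ and $R$ does, then $\xi(Z + R)$ and $\eta(Z + R)$ are power series in $t(R)$ with integral coefficients. The invariant differential gives their linear terms: modulo $t(R)^2$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
\xi(Z + R) &\equiv \xi(Z) + (2\eta + \varpi)(Z)\, t(R),\\
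\eta(Z + R) &\equiv \eta(Z) + (3\xi^2 + 2\varpi^2\xi + 3)(Z)\, t(R).
\end{aligned}
\end{equation}

The completion $K_w$ is totally and tamely ramified of degree $5$ over $\Q_{11}$. Let $\cO$ be its ring of integers and $\pi$ a uniformizer with $\pi^5 \in \Q_{11}$, so that $w(\pi) = 4$. We have $\ord_\pi x_s = 2$ and $\ord_\pi y_s = 3$. Hence the cusps reduce to $O$ at $w$, and $t(Q_s) \equiv s\, t(Q_1) \bmod t(Q_1)^2$. So $\sigma_s$ multiplies $x_1/y_1$ by a unit congruent to $s$. As $\ord_\pi(x_1/y_1) = -1$, the fifth root of unity $\sigma_s\pi/\pi \in \Z_{11}$ satisfies
\begin{equation}\label{eq:sigma}
\sigma_s\pi/\pi \equiv s^{-1} \pmod{11}.
\end{equation}
In particular $x_9/x_1 \equiv 3$ and $y_9/y_1 \equiv 4$ modulo $\pi$. Neither is $-1$, so
\begin{equation}\label{eq:ab}
\ord_\pi a_s = -2, \qquad \ord_\pi b_s = -3.
\end{equation}

\subsection*{The leading terms}
Let $\Theta_e := \sum_s n_{e,s}\sigma_s$, acting on the additive group of $K_w$.

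\begin{lemma}\label{lem:project}
Let $i \in \Z$ and $\gamma \in \pi^i\cO$, and let $i'$ be the least integer with $i' \ge i$ and $i' \equiv e \bmod 5$. Then $\Theta_e\gamma \in \pi^{i'}\cO$. If $\ord_\pi\gamma = i = i'$, then $\ord_\pi\Theta_e\gamma = i$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, $\Theta_e$ multiplies $\pi^n$ by an element of $\Z_{11}$ congruent to $\sum_{s \in S} s^{e - n}$. Modulo $11$ this sum is $5$ if $n \equiv e \bmod 5$, and $0$ otherwise. Write $\gamma = \sum_{n = i}^{i + 4} \gamma_n\pi^n$ with $\gamma_n \in \Z_{11}$. Then $\Theta_e\gamma \equiv 5\gamma_{i'}\pi^{i'} \bmod \pi^{i + 5}\cO$.
\end{proof}

\begin{lemma}\label{lem:expand}
On the points with integral $\xi$ and $\eta$, the units are given by convergent power series in $\xi, \eta$ of the form
\[
u_2 = 1 + c_2\,\eta + \cdots, \qquad u_1 = 1 + c_1\,\xi^2 + \cdots, \qquad w(c_2) = 3, \quad w(c_1) = 4.
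\]
The omitted coefficients have $w \ge 4$ in $u_2$, and $w \ge 5$ in $u_1$.
\end{lemma}

\begin{proof}
We have $g_s = 1 - \varpi^2a_s\xi - \varpi^3b_s\eta$, with $w(\varpi^2a_s) = 2$ and $w(\varpi^3b_s) = 3$ by \eqref{eq:ab}. So the coefficient of $\xi^i\eta^l$ in $u_e$ has $w \ge 2i + 3l$, and the terms with $2i + 3l \le 4$ are
\[
1 - \varpi^2\,\Theta_e(a_1)\,\xi - \varpi^3\,\Theta_e(b_1)\,\eta + \tfrac12\varpi^4\bigl(\Theta_e(a_1)^2 - \Theta_e(a_1^2)\bigr)\xi^2 .
\]
Apply Lemma~\ref{lem:project} to $a_1$, $b_1$, $a_1^2$, with $i = -2, -3, -4$. It shows that $\Theta_1(a_1)$, $\Theta_2(a_1)$ and $\Theta_1(b_1)$ are integral, that $w(\Theta_2(b_1)) = -12$, and that $w(\Theta_1(a_1^2)) = -16$. Hence $w(c_2) = 15 - 12$ and $w(c_1) = 20 - 16$, and the other coefficients are as stated.
\end{proof}

\section{The two classes}\label{sec:classes}

We first show that two explicit numbers are $11$th powers, by the usual proof of Kummer's lemma on units. Then we reduce them modulo $23$.

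\begin{lemma}\label{lem:powers}
Let $P = (2r + 1)P_0$ be admissible. Then $u_1(P)$ and $u_2(P)\,u_2(-P_0)^r$ are $11$th powers in $\Q(\zeta_{11})$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:taylor} with $Z = P_0$ and $R = 2rP_0$. Modulo $\varpi^2$ we have $t(R) \equiv -2r\varpi/5$, so $\xi(P) \equiv 0$ and $\eta(P) \equiv -6r\varpi/5 \equiv r\varpi$. As $P$ is rational, this means that $x(P) \equiv 0 \bmod 11$ and $y(P) \equiv 11r \bmod 121$. By \eqref{eq:ab}, and since $-P_0 = (0,-11)$,
\[
g_1(P) \equiv 1 - 11rb_1 \pmod{\pi^3}, \qquad g_1(-P_0) = 1 + 11b_1, \qquad \ord_\pi(11b_1) = 2.
\]
The logarithm is an isomorphism $1 + \pi^i\cO \to \pi^i\cO$ for all $i \ge 1$, as the ramification index is less than $10$. So Lemma~\ref{lem:project} gives
\begin{align*}
\log u_1(P) &= \Theta_1 \log g_1(P) \in \Theta_1(\pi^2\cO) \subset \pi^6\cO,\\
\log\bigl(u_2(P)\,u_2(-P_0)^r\bigr) &= \Theta_2 \log\bigl(g_1(P)\,g_1(-P_0)^r\bigr) \in \Theta_2(\pi^3\cO) \subset \pi^7\cO.
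\end{align*}
Since $\pi^6\cO = 11\pi\cO$, both numbers are $11$th powers in $K_w$. At all other primes their valuations are divisible by $11$, by Lemma~\ref{lem:away}(b), because $-P_0$ is admissible too. The $11$th root of either one therefore generates an unramified abelian extension of $\Q(\zeta_{11})$. This field has class number one \cite[Theorem~11.1]{Washington}, so the extension is trivial.
\end{proof}

\begin{proposition}\label{prop:classes}
If $m$ is prime to $6$ and $mP_0$ is admissible, then $m \equiv \pm 1 \bmod 66$.
\end{proposition}

\begin{proof}
By \eqref{eq:add}, the reduction $\bar P_0$ has order $33$ in $E(\F_{23})$. Its multiples by integers prime to $3$ are in Table~\ref{tab:23}, and the other non-zero multiples are, up to sign, in the display below. The point $-3\bar P_0 = (3,-4)$ lies on $xy = 11$. The prime $23$ splits completely in $\Q(\zeta_{11})$, and we choose a prime over it at which $Q_1$ reduces to $-3\bar P_0$. The cusps and their tangents $\ell_s$ then reduce as follows:
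\[
\begin{array}{c|ccccc}
s & 1 & 3 & 4 & 5 & 9\\ \hline
-3s\bar P_0 & (3,-4) & (11,1) & (-7,5) & (6,-2) & (-1,-11)\\
\ell_s & y + 4x - 8 & y + 4x + 1 & y - 10x - 6 & y + 7x + 6 & y - 5x + 6
\end{array}
\]
The function $g_s$ reduces to $\ell_s/\ell_s(\bar P_0)$.

Define $\ind\colon \F_{23}^\times \to \Z/11$ by $\ind(\pm 2^i) := i$. It kills $11$th powers, and its values at $1, 2, \dots, 11$ are $0, 1, 8, 2, 6, 9, 4, 3, 5, 7, 10$. For $3 \nmid m$ put
\[
I_e(m) := \sum_{s \in S} s^e \ind \ell_s(m\bar P_0) \in \Z/11,
\]
so that the weights are $1, 3, 4, 5, 9$ for $e = 1$ and $1, 9, 5, 3, 4$ for $e = 2$. Then $\ind u_e(mP_0) = I_e(m) - I_e(1)$. The first row of Table~\ref{tab:23} gives $I_1(1) = 0$, $I_2(1) = 1$ and $I_2(-1) = 9$. For our $m = 2r + 1$, Lemma~\ref{lem:powers} therefore says that $I_1(m) = 0$ and $I_2(m) - 1 + 8r = 0$. The second condition is
\[
J(m) := I_2(m) + 4m = 5.
\]
By the table it holds only for $m \equiv 1, -1, -8 \bmod 33$, and $I_1(-8) = 4 \ne 0$. So $m \equiv \pm 1 \bmod 33$, and $m$ is odd.
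\end{proof}

\begin{table}[ht]
\centering
\small
\begin{tabular}{rc*{5}{r}c@{\qquad}rc*{5}{r}c}
\toprule
$m$ & $m\bar P_0$ & $\ell_1$ & $\ell_3$ & $\ell_4$ & $\ell_5$ & $\ell_9$ & $J$ &
$m$ & $m\bar P_0$ & $\ell_1$ & $\ell_3$ & $\ell_4$ & $\ell_5$ & $\ell_9$ & $J$\\
\midrule
$1$  & $(0,0)$    & 3 & 0 & 9 & 9 & 9   & \textbf{5} & $-1$  & $(0,-11)$   & 2 & 7 & 9 & 6 & 6   & \textbf{5}\\
$2$  & $(-2,-5)$  & 1 & 10 & 5 & 7 & 10 & 9  & $-2$  & $(-2,-6)$   & 0 & 7 & 3 & 5 & 7   & 3\\
$4$  & $(-6,-2)$  & 10 & 1 & 9 & 3 & 10 & 8  & $-4$  & $(-6,-9)$   & 6 & 5 & 0 & 0 & 2   & 10\\
$5$  & $(-10,0)$  & 1 & 4 & 1 & 6 & 7   & 9  & $-5$  & $(-10,-11)$ & 7 & 2 & 5 & 9 & 0   & 2\\
$7$  & $(-4,10)$  & 5 & 6 & 1 & 10 & 7  & 7  & $-7$  & $(-4,2)$    & 0 & 7 & 7 & 8 & 6   & 8\\
$8$  & $(5,-10)$  & 1 & 10 & 8 & 3 & 9  & 10 & $-8$  & $(5,-1)$    & 10 & 8 & 10 & 9 & 8 & \textbf{5}\\
$10$ & $(2,10)$   & 7 & 2 & 4 & 4 & 9   & 1  & $-10$ & $(2,2)$     & 1 & 10 & 0 & 0 & 1  & 0\\
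$11$ & $(-11,-2)$ & 3 & 0 & 7 & 2 & 7   & 6  & $-11$ & $(-11,-9)$  & 3 & 9 & 8 & 10 & 9  & 3\\
$13$ & $(-3,9)$   & 10 & 1 & 7 & 9 & 4  & 6  & $-13$ & $(-3,3)$    & 9 & 3 & 2 & 10 & 0  & 2\\
$14$ & $(1,-8)$   & 10 & 8 & 0 & 6 & 4  & 7  & $-14$ & $(1,-3)$    & 4 & 1 & 2 & 7 & 1   & 3\\
$16$ & $(-9,10)$  & 10 & 1 & 1 & 0 & 3  & 1  & $-16$ & $(-9,2)$    & 2 & 7 & 9 & 5 & 4   & 0\\
\bottomrule
\end{tabular}
\medskip
\caption{The values $\ind \ell_s(m\bar P_0)$ and $J(m)$. As a check, the five indices at each point add up to $3\ind(xy - 11)$, because $\prod_s \ell_s = (xy - 11)^3$ on the curve.}\label{tab:23}
\end{table}

\section{One point in each class}\label{sec:reciprocity}

Let $F$ be a number field containing $\zeta_{11}$, and let $(a,b)_\q \in \mu_{11}$ be the Hilbert symbol of order $11$ at a prime $\q$ of $F$. We use the following properties \cite[Ch.~V, \S 3, and Ch.~VI, \S 8]{Neukirch}.
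\begin{enumerate}
\item[(H1)] The symbol is bimultiplicative on $F_\q^\times$, and $(a, 1 - a)_\q = 1$ for $a \ne 0, 1$.
\item[(H2)] If $F_\q(b^{1/11})/F_\q$ is unramified, then $(a,b)_\q = 1$ if and only if $b$ is an $11$th power in $F_\q$ or $11 \mid \ord_\q a$.
\item[(H3)] For $a, b \in F^\times$ we have $\prod_\q (a,b)_\q = 1$. The infinite places are complex and do not contribute.
\end{enumerate}
The next lemma is a case of a standard fact about the unit filtration.

\begin{lemma}\label{lem:wild}
Let $\q \mid 11$ have ramification index $20$ and residue field $\F_{11}$. If $\ord_\q a = 3$ and $\ord_\q b = 19$, then $(1 - a, 1 - b)_\q \ne 1$.
\end{lemma}

\begin{proof}
Put $\delta := 1 - ab$ and $\lambda := \zeta_{11} - 1$, so that $\ord_\q \lambda^{11} = 22 = \ord_\q(ab)$. As $11/\lambda^{10} \equiv -1 \bmod \q$, the equation $(1 + \lambda z)^{11} = \delta$ reduces to $z^{11} - z = -ab/\lambda^{11}$. The right side is non-zero in $\F_{11}$, so this polynomial is irreducible, and $\delta^{1/11}$ generates the unramified extension of degree $11$. By (H2), $(u, \delta)_\q = 1$ for all units $u$, while $(b, \delta)_\q \ne 1$. The elements $b(1 - a)/\delta$ and $(1 - b)/\delta$ add up to $1$. So (H1) gives
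\[
1 = \Bigl(\frac{b(1 - a)}{\delta}, \frac{1 - b}{\delta}\Bigr)_{\q} = (1 - a, 1 - b)_\q\,(\delta, 1 - b)_\q^{-1}\,(b, \delta)_\q^{-1}.
\]
The symbol is skew-symmetric, as a consequence of (H1), so the middle factor is $(1 - b, \delta)_\q = 1$. Hence $(1 - a, 1 - b)_\q = (b, \delta)_\q \ne 1$.
\end{proof}

\begin{proposition}\label{prop:reciprocity}
Let $k = \pm 1$ and $m \equiv k \bmod 66$. If $P = mP_0$ is admissible, then $m = k$.
\end{proposition}

\begin{proof}
Suppose that $m \ne k$, and write $m - k = 22 \cdot 3^n c$ with $n \ge 1$ and $3 \nmid c$.

\emph{The field.} The $3$-division polynomial of $E$ is
\[
3x^4 + 44x^3 + 198x^2 + 363x + 242 = (x^2 + 11x + 22)(3x^2 + 11x + 11).
\]
So there is a point $T$ of order $3$ with $x(T) = (-11 + \sqrt{-11})/6$. Put $F := \Q(\zeta_{11}, y(T))$, a field of degree at most $20$. On the curve $\eta^2 = \xi^3 + 3\xi$, a point that is not killed by $2$ has $\eta \ne 0$, and hence $\xi \ne 0$. The reduction of $T$ at $w$ has order $3$, so $\xi(T)$ and $\eta(T)$ are units, and $w(y(T)) = 15$. Also $w(\zeta_{11} - 1) = 2$, so $w(F^\times) \supset \Z$. Therefore $F$ has degree $20$, the prime $11$ is totally ramified in it, and $w$ is the normalized valuation at the only prime over $11$.

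\emph{The two numbers.} Define $R, B \in E(F)$ by
\[
R := 2 \cdot 3^n\rho P_0, \qquad B := kP_0 + c\rho T.
\]
From $\rho^2 = -11$, $3^nT = O$ and $k^2 = 1$ we get
\begin{equation}\label{eq:relations}
B - P = c\rho(T + R), \qquad R = 2 \cdot 3^n k\rho B.
\end{equation}
At $w$ the point $R$ reduces to $O$, so the reduction of $T + R$ has order $3$. That of $B$ has order $6$, because $3 \nmid c$. In particular neither point is a cusp, and we may put
\[
\alpha := \frac{u_2(B)}{u_2(P)} \in F^\times, \qquad \beta := \frac{u_1(T + R)}{u_1(T)} \in F^\times.
\]

\emph{Away from $11$.} Let $\q \nmid 11$. The cusps have order $11$ modulo $\q$, so $T$ meets no cusp at $\q$. Recall that $\rho$ kills the cusps. We apply Lemma~\ref{lem:away} in three cases.
\begin{enumerate}
\item If $B$ meets a cusp, then $R \equiv O \bmod \q$ by \eqref{eq:relations}. So $T + R \equiv T$, and $\beta \equiv 1 \bmod \q$.
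\item If $T + R$ meets a cusp and $B$ does not, then $P \equiv B \bmod \q$ by \eqref{eq:relations}. So $\alpha \equiv 1 \bmod \q$.
\item If neither meets a cusp, then $\beta$ is a $\q$-unit, and $\ord_\q\alpha = -\ord_\q u_2(P)$ is divisible by $11$, as $P$ is admissible.
\end{enumerate}
In the first two cases one of $\alpha, \beta$ is an $11$th power in $F_\q$ by Hensel's lemma, and in the third (H2) applies. Hence $(\alpha, \beta)_\q = 1$.

\emph{At $11$.} The reduction of $B$ has order $6$, so $\eta(B)$ is a unit. The reduction of $P$ is $(0,0)$, since $m$ is odd. By Lemma~\ref{lem:expand}, $w(u_2(B) - 1) = 3$ and $w(u_2(P) - 1) > 3$. Thus
\[
w(\alpha - 1) = 3.
\]
The formal logarithm of \eqref{eq:good} preserves $w$ on the subgroup where $w(t) > w(11)/10 = 2$ \cite[Ch.~IV, Theorem~6.4]{Silverman}. The endomorphism $3^n\rho$ maps this subgroup to itself and multiplies the logarithm by $\pm 3^n\sqrt{-11}$, of valuation $10$. Since $w(t(2P_0)) = 5$, we get $w(t(R)) = 15$.

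Now pass from $T$ to $T + R$. By \eqref{eq:taylor}, every monomial in $\xi, \eta$ changes by an element with $w \ge 15$. For $\xi^2$ the change has $w = 15$ exactly, because $\xi(T)$ and $\eta(T)$ are units. By Lemma~\ref{lem:expand}, $w(u_1(T + R) - u_1(T)) = 4 + 15$, and $u_1(T)$ is a unit. Thus
\[
w(\beta - 1) = 19.
\]
By Lemma~\ref{lem:wild} the symbol of $\alpha$ and $\beta$ at the prime over $11$ is not $1$. This contradicts (H3).
\end{proof}

\section{The seven points}\label{sec:seven}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
The point $O$ is admissible by definition. For $m = -2, -1, 1, 2, 3, 4$, the rules \eqref{eq:add} give $d(mP_0) = 1, -11, -11, -1, 11, 1$, so these points are admissible too. They also give Table~\ref{tab:five}. None of its five points is admissible: the numbers $23$, $43$, $397$, $222023$ and $128352863$ are prime to $11$, the first three are primes, and
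\[
3^{11} < 222023 < 4^{11}, \qquad 5^{11} < 128352863 < 6^{11}.
\]

\begin{table}[ht]
\centering
\begin{tabular}{rccc}
\toprule
$m$ & $x(mP_0)$ & $y(mP_0)$ & $d(mP_0)$\\
\midrule
$-3$ & $-11/4$ & $-55/8$ & $11 \cdot 23$\\
$-4$ & $-6$ & $-9$ & $43$\\
$-6$ & $-39/16$ & $-299/64$ & $397$\\
$-8$ & $130/49$ & $3130/343$ & $222023$\\
$9$ & $4389/100$ & $321937/1000$ & $11 \cdot 128352863$\\
\bottomrule
\end{tabular}
\medskip
\caption{Five points that are not admissible.}\label{tab:five}
\end{table}

Let $mP_0$ be admissible with $m \ne 0$, and write $m = (-2)^a3^bm_0$ with $m_0$ prime to $6$. By Lemma~\ref{lem:divide}, $(-2)^{a'}3^{b'}m_0P_0$ is admissible whenever $0 \le a' \le a$ and $0 \le b' \le b$. In particular $m_0P_0$ is, so $m_0 = \pm 1$ by Propositions~\ref{prop:classes} and~\ref{prop:reciprocity}. If $m_0 = -1$, the rows $-3$ and $-4$ force $b = 0$ and $a \le 1$, so $m \in \{-1, 2\}$. If $m_0 = 1$, the rows $-6$, $-8$ and $9$ force $ab = 0$, $a \le 2$ and $b \le 1$, so $m \in \{1, -2, 4, 3\}$.
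\end{proof}

\subsection*{The CM points}
Let $D$ be one of the seven discriminants of Theorem~\ref{thm:main}. The order $\cO_D$ has class number one, and $(D/11) = -1$. Let $A/\Q$ have complex multiplication by $\cO_D$, and put $j_D := j(A)$. By the theory of complex multiplication, in the form due to Stevenhagen \cite[Theorem~1.4]{BC}, the action on $A[121]$ induces a surjection
\begin{equation}\label{eq:cm}
\Gal\bigl(\bar\Q/\Q(\sqrt D)\bigr) \longrightarrow (\cO_D/121)^\times/\cO_D^\times.
\end{equation}

\begin{lemma}\label{lem:cm}
Exactly one point of $X(\Q)$ has $j$-invariant $j_D$.
\end{lemma}

\begin{proof}
The geometric points over $j_D$ are the non-split Cartan subrings $\cc \subset \End A[121]$, up to conjugation by $\operatorname{Aut} A = \cO_D^\times$. The subring $\cc_0 := \cO_D/121$ is stable under Galois, so it gives a rational point.

Let $\cc$ give a rational point, and let $\gamma \in \cc_0^\times$ reduce to a generator of $\F_{121}^\times$. By \eqref{eq:cm}, there is $\varepsilon \in \cO_D^\times$ such that $\varepsilon\gamma$ normalizes $\cc$. The group $\cc^\times$ has index $2$ in its normalizer, so it contains $(\varepsilon\gamma)^n = \gamma^n$ for $n := \#\cO_D^\times \in \{2,4,6\}$. As $12 \nmid n$, the reduction of $\gamma^n$ is not in $\F_{11}$, so $1$ and $\gamma^n$ span $\cc_0$. Hence $\cc = \cc_0$.
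\end{proof}

\subsection*{The end of the proof}
The seven points of Lemma~\ref{lem:cm} have distinct $j$-invariants, so they have distinct images in $E(\Q)$. By Lemma~\ref{lem:tate} and Theorem~\ref{thm:admissible}, these images are all the admissible points. Any $z \in X(\Q)$ therefore has $j(z) = j_D$ for one of the seven $D$, and it is the CM point of Lemma~\ref{lem:cm}.

For the second assertion, take a non-CM curve over $\Q$ with mod $11$ image in $\Nns(11)$. Bisatt, Furio and Lombardo \cite[Theorem~1.1]{BFL} prove that its $11$-adic image is the inverse image of $\Nns(11^n)$ in $\GL_2(\Z_{11})$ for some $n \ge 1$. Since every rational point of $X$ is CM, $n = 1$. The proof of Theorem~\ref{thm:main} is complete. \qed

\section*{Declarations}

This paper was written by an AI system, Claude. No computer algebra was used, and the numerical data that the proofs need, beyond the quoted results, are printed above.

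\end{document}
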